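# A Little Noise Is Enough: A Folk Theorem for Dynamic Signaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender with one of finitely many persistent types decides in every period whether to take a costly action. He cannot commit, and his action is observed with noise, so Bayes' rule determines the receiver's belief after every history. This paper shows that every pure equilibrium of the static signaling game is a limit of dynamic equilibria as periods become short. This includes immediate separation of all types, and it holds for any informative full-support noise. In the labor market model the limit set is characterized exactly: it consists of all allocations that are incentive compatible, individually rational and consistent with Bayesian updating. Noise is essential. With three or more types, perfect monitoring and non-increasing belief supports, the Riley outcome is not a limit of equilibria.

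## 1 Introduction

An employee enrolls in a demanding evening course to convince her employer that she is able. Suppose that only able employees enroll. After a few weeks the employer is convinced, and her pay reflects it. The course runs for three more years. Why should she keep attending? If she need not, why does a less able colleague not enroll for a few weeks too?

The model of Spence (1973) avoids these questions by letting the sender commit to the whole course. Weiss (1983) and Admati and Perry (1987) pointed out how much rests on that commitment. One response is that an employer who sees the employee quit concludes that she was weak after all, even though he had been certain of the opposite. Kaya (2009) and Roddie (2012) sustain repeated signaling with threats of this kind. Starkov (2020) excludes them through the "never dissuaded once convinced" (NDOC) restriction of Osborne and Rubinstein (1990). He argues that payoff-relevant signaling then reduces to attrition of the lowest type. The disagreement concerns beliefs after events of probability zero. It leaves open how much of signaling theory survives when neither commitment nor such beliefs are available.

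This paper removes events of probability zero by assuming that the action is observed with noise, which may be arbitrarily slight. NDOC then holds automatically. Theorem 1 shows that, as periods become short, *every* pure equilibrium of the static game is approximated by equilibria of the dynamic game, in beliefs as well as in costs. It allows any finite number of types and any smooth increasing value of reputation.

Theorem 2 gives a complete characterization when the sender is paid his expected productivity. The set of equilibrium allocations converges to a polytope defined by three conditions. The same conditions would constrain a designer who could enforce the sender's promises and control what the market sees. In the limit, therefore, the lack of commitment restricts nothing.

Proposition 1 shows that the noise does real work. Under perfect monitoring and NDOC, with at least three types, even the least-cost separating outcome of Riley (1979) cannot be approached. With noise, a weak type can be mistaken for a strong one without having tried to imitate him. This leaves the receiver with a small doubt, and we show how to make that doubt enforce the entire cost of signaling.

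The closest model is that of Heinsalu (2017), where a sender with two possible types earns a flow benefit from his reputation and noise likewise eliminates belief threats. He studies Markov equilibria in continuous time. Dilmé (2019) and Heinsalu (2018) analyze other dynamic models of noisy signaling, following the static analysis of Matthews and Mirman (1983). These papers do not characterize the limit of the full equilibrium set. Pęski (2014) and Pei (2021) obtain limit characterizations with persistent private information, but with observed actions and private values.

A familiar lesson of Holmström (1999), Mailath and Samuelson (2001), and Cripps, Mailath and Samuelson (2004) is that reputational incentives fade under noise as the market learns. In our equilibria the market is almost sure of the type from the start, and effort nevertheless continues for a positive share of discounted time. This is consistent with their long-run results, which fix the discount factor and let time pass.

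Several tools are borrowed. Reimbursing effort through continuation values that are linear in a score goes back to Fudenberg, Levine and Maskin (1994). Making a player indifferent over a whole block, so that his mixing can be chosen freely, is in the spirit of Hörner and Olszewski (2006). The majorization condition in Theorem 2 appears in the rating design problem of Saeedi and Shourideh (2020), and its extreme points are a discrete case of those in Kleiner, Moldovanu and Strack (2021). The contribution here is the construction of equilibria that attain these allocations.

Section 2 presents the model. Section 3 explains the construction with two types, and Section 4 states the general result. Section 5 applies it to the labor market. Section 6 concludes. All proofs are in Appendix A.

## 2 Model

### 2.1 Primitives

Periods $t=0,1,\dots$ have length $dt$. The sender's discount factor is $\delta=e^{-r\,dt}$, so $dt\to0$ means $\delta\to1$. He privately knows his type $i\in\{1,\dots,n\}$, where $n\ge2$. The type is drawn once from a prior $\pi$ with full support.

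Each period begins with the draw of a public randomization device, uniform on $[0,1]$. A myopic receiver with belief $p_t$ takes an action that is worth $b(p_t)$ to the sender. The sender then privately chooses to *work* ($a_t=1$) or *rest* ($a_t=0$). Finally, a public outcome $y_t$ is drawn from a distribution $f_{a_t}$ on a finite set $Y$. These distributions do not depend on $dt$.

Type $i$'s payoff is $R_i-k_iC_i$, where

$$R_i=\mathbb E_i\sum_t(1-\delta)\delta^t\,b(p_t),\qquad C_i=\mathbb E_i\sum_t(1-\delta)\delta^t a_t .$$

We call $(R,C)=(R_i,C_i)_{i\le n}$ the *allocation*.

### 2.2 Equilibrium Concept

A strategy gives each type's probability of working after each public history. Conditioning on one's own past actions offers no profitable deviation, since those actions affect neither future outcomes nor future payoffs.

An *equilibrium* is a perfect Bayesian equilibrium: each type's strategy is optimal after every history, and beliefs follow Bayes' rule.

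### 2.3 Assumptions

Let $b_i$ be the value of $b$ when the receiver is certain of type $i$.

- **(MON)** $b$ is twice continuously differentiable, and $\partial b/\partial p(1)<\dots<\partial b/\partial p(n)$.
- **(SC)** $k_1>\dots>k_n>b_n-b_1$.
- **(NOISE)** $f_0$ and $f_1$ have full support, and $f_0\ne f_1$.

(MON) says that shifting probability to a higher type benefits the sender. (SC) is single crossing. Its last inequality says that working forever costs more than any reputation is worth, so the upper bound on effort never binds. (NOISE) holds, for example, if each action is misrecorded with a fixed probability in $(0,1/2)$. Under (NOISE), every finite sequence of outcomes has positive probability under every strategy. There are no off-path beliefs to specify.

### 2.4 The Commitment Benchmark

In the *static game* the sender publicly chooses an effort $e\in[0,1]$ once and receives $b(p)-k_ie$, where $p$ is the resulting belief. Effort corresponds to the discounted share of periods worked.

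By single crossing, a pure perfect Bayesian equilibrium of this game partitions the types into consecutive intervals $I_1<\dots<I_J$, called *cells*. Cell $j$ exerts effort $e_j$ and earns $m_j=b(\pi(\cdot\mid I_j))$. Put $(m_0,e_0)=(b_1,0)$. The equilibrium conditions are that $e_j=e_{j-1}+\kappa_j(m_j-m_{j-1})$ for some slopes satisfying

$$0\le\kappa_1\le\frac1{k_1},\qquad \frac1{k_{\max I_{j-1}}}\le\kappa_j\le\frac1{k_{\min I_j}}\quad(j\ge2).\tag{1}$$

We call such a partition, with its efforts, a *static equilibrium*. By (SC), all its efforts are below one. The *Riley outcome* has singleton cells and the smallest slopes.

## 3 Two Types

This section describes the construction informally. Let $b$ be the probability of the high type, and let $(k_1,k_2)=(4,2)$. The static separating efforts form the interval $[1/4,1/2]$. Take $e=0.45$. The receiver should become almost sure of the type at once, and the high type should then work for 45% of discounted time. A low type who imitated him throughout would earn $-0.8$.

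Let $\ell$ be the odds of the low type. The equilibrium combines three kinds of phases.

*Pooling.* Both types work in designated periods, except that the low type rests with probability of order $1-\delta$. Beliefs then move by order $1-\delta$ per period, which is enough to repay one period's cost. On the equilibrium path these movements cancel and the belief hardly changes. Pooling sustains any effort that the low type is willing to bear, which here is at most $1/4$.

*Sorting.* The high type works and the low type rests until the odds become very small or very large. Small odds lead to a continuation that the high type prefers ("stay"). Large odds lead to one that the low type prefers ("exit"). This takes a vanishing share of discounted time. With small probability the low type stays against his will, so the odds after a stay are small but remain fixed as $\delta\to1$.

*Work spells.* After a stay, the sender works for a short interval of real time and is then sorted again. The low type is reimbursed for his work through the value of his next exit. He is therefore willing to rest with any probability. We choose this probability so that bad outcomes raise the odds just fast enough to keep the high type working.

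Each spell adds to the cost borne by the high type. The low type only ever bears the cost of one spell, because he expects to exit at the next sorting. The main difficulty is that each sorting uses up most of the receiver's remaining doubt. We show that the length of a spell can be chosen *independently of how little doubt is left*. Finitely many spells, followed by pooling, then add up to $0.45$.

## 4 Finite Types

**Theorem 1.** *Suppose (MON), (SC) and (NOISE) hold. Fix a static equilibrium $(I_j,e_j)_{j\le J}$ and $\varepsilon>0$. For every $\delta$ close enough to one, the dynamic game has an equilibrium such that, for all $j$ and all $i\in I_j$,*

$$\mathbb E_i\sum_t(1-\delta)\delta^t\,\big\|p_t-\pi(\cdot\mid I_j)\big\|<\varepsilon\qquad\text{and}\qquad|C_i-e_j|<\varepsilon .$$

The first inequality is stronger than learning in the long run. The receiver holds almost exactly the static posterior for almost all of discounted time.

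The proof is by induction on the number of types below the top cell. Those types jointly play the role of the low type in Section 3. Their exit is the equilibrium that the induction has already built for them. To reimburse all of them at once, we must be able to adjust each one's exit payoff separately. The induction therefore also shows that the relevant payoff sets have nonempty interior.

The theorem concerns what can happen in equilibrium. It makes no selection, and resting forever is always an equilibrium too.

## 5 Application: Labor Market Signaling

Let type $i$ have productivity $\theta_i$, with $\theta_1<\dots<\theta_n$. A competitive market pays the wage $b(p)=\sum_ip(i)\theta_i$ in every period.

### 5.1 The Limit Set

Let $\mathcal X$ be the set of $(R,C)\in\mathbb R^n\times\mathbb R^n_+$ that satisfy

$$R_i-k_iC_i\ge R_j-k_iC_j\quad\text{for all }i,j,\tag{IC}$$

$$R_1-k_1C_1\ge\theta_1,\tag{IR}$$

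$$\sum_{i\le j}\pi(i)(R_i-\theta_i)\ge0\quad\text{for all }j,\text{ with equality at }j=n.\tag{BP}$$

The last condition is Bayes plausibility. Wages are correct on average, and no bottom group of types is underpaid.

**Theorem 2.** *Suppose (SC) and (NOISE) hold.*

1. *For every $\delta$, every equilibrium allocation lies in $\mathcal X$.*
2. *$\mathcal X$ is the convex hull of the static equilibrium allocations.*
3. *As $\delta\to1$, the set of equilibrium allocations converges to $\mathcal X$ in the Hausdorff metric.*

The limit does not depend on the monitoring technology. It also determines how accurate the market can be, because the discounted mean squared error of the wage equals $\sum_i\pi(i)\theta_i(\theta_i-R_i)$.

The proof of part 1 uses only three facts: types can imitate one another, the worker can decline to work, and wages are conditional expectations. It therefore applies equally to any arrangement with enforceable education contracts and a mediator who controls the market's information. By part 3, such arrangements achieve nothing more in the limit.

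### 5.2 Perfect Monitoring

Now replace (NOISE) by $y_t=a_t$. Impose NDOC: once a type has probability zero, it has probability zero after every continuation history.

**Proposition 1.** *Suppose (SC) holds, $n\ge3$, and monitoring is perfect. No sequence of NDOC equilibrium allocations with $\delta\to1$ converges to the Riley outcome.*

Under perfect monitoring, type 1 remains possible on type 3's path only while he is willing to follow it. Type 2 can follow that path until type 1 has been ruled out, collect type 3's wage in the meantime, and then stop working. Noise defeats this deviation because type 1 is never ruled out. The proof is direct and does not use the attrition results of Starkov (2020).

## 6 Conclusion

When actions are frequent and observed with noise, the predictions of static signaling need neither commitment nor threats based on off-path beliefs. Every pure static equilibrium survives. In the labor market, so does every allocation that commitment and mediation could deliver.

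The results assume a binary action in each period, separable payoffs, and public randomization. They hold the informativeness of a single observation fixed as periods shrink, so they do not cover Brownian limits in which information per unit of time is fixed. The equilibria also depend on more than the current belief. Which outcomes survive under a Markov restriction, or under a bounded flow of information, is not settled here.

## Appendix A. Proofs and Supplementary Results

### A.1 Proofs: Preliminaries

In this appendix a prior may give some types probability zero. Their strategies must still be optimal. Incentives are verified by the one-shot deviation principle.

**Outcomes.** The symbol $\mathbb E$ without a subscript denotes expectation when the sender works. Put

$$\lambda=f_0/f_1,\qquad\chi=\mathbb E(\lambda-1)^2>0,\qquad g=(1-\lambda)/\chi .$$

Then $\mathbb E\lambda=1$. Fix $\Lambda>1$ with $1/\Lambda\le\lambda\le\Lambda$.

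Working rather than resting raises the expectation of a function $X(y)$ by $\mathbb E[(1-\lambda)X]$. This is nonnegative if $X$ is a nonincreasing function of $\lambda$, and positive if it is strictly decreasing. Define the *score*

$$S_t=\sum_{t'<t}(1-\delta)\delta^{t'}g(y_{t'}).$$

Working in period $t<T$ raises the expectation of $S_T$ by exactly $(1-\delta)\delta^t$. A payment with present value $k_iS_T$ thus reimburses type $i$ exactly.

**Odds.** Given $q\in\{1,\dots,n-1\}$, write $Q=\{1,\dots,q\}$ and $F=\{q+1,\dots,n\}$. For a belief $p$ with conditional distributions $p^Q$ and $p^F$, put

$$p[\ell]=\frac{\ell p^Q+p^F}{1+\ell},\qquad w(\ell)=b(p[\ell]).$$

By (MON), $w'<0$. Suppose all types in $F$ work and all types in $Q$ rest with probability $s$. Then $p^Q$ and $p^F$ do not change, and the odds move from $\ell$ to

$$\ell+\ell s(\lambda(y)-1).\tag{A.1}$$

**Payoff sets.** A *line* is a vector $\langle R,C\rangle=(R-k_iC)_{i\le n}$, where $R$ and $C$ are scalars. We call $R$ its *intercept*. For $0\le q<n$, let $L_q$ be the space of vectors that agree with some line on $\{q+1,\dots,n\}$.

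For $q\ge1$, a *$q$-equilibrium* is an equilibrium in which types $q+1,\dots,n$ use the same strategy. A *$0$-equilibrium* is a $1$-equilibrium in which that strategy is also optimal for type 1. The payoff vectors of $q$-equilibria at prior $p$ form a set $\mathcal V_q^\delta(p)\subset L_q$, which is convex by public randomization. Define

$$\mathcal V_q(p)=\big\{v:\ \operatorname{dist}(v,\mathcal V^\delta_q(p'))\to0\ \text{ as }(p',\delta)\to(p,1)\big\}.$$

This set is closed and convex, and it increases with $q$. Its interior is always taken relative to $L_q$. All its elements are at least $b_1$ in every coordinate, since the sender can rest forever.

Each construction below is described at a belief $p$. At a nearby belief $p'$ it is run with the odds and the function $w$ that belong to $p'$. All estimates are uniform in such $p'$.

The first lemma turns approximate payoffs into exact ones.

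**Lemma 1.** *The set $\{(p,v):v\in\operatorname{int}\mathcal V_q(p)\}$ is open. Each of its compact subsets has a neighborhood such that, for all $\delta$ close enough to one, $v\in\mathcal V^\delta_q(p)$ for every $(p,v)$ in that neighborhood.*

*Proof.* Take a simplex in $\mathcal V_q(p)$ with $v$ in its interior. For $(p',\delta)$ near $(p,1)$, the convex set $\mathcal V_q^\delta(p')$ contains a point close to each vertex. It therefore contains a fixed neighborhood of $v$. This proves openness, and a finite cover gives the second claim. ∎

### A.2 Proofs: Pooling

In this subsection $Q=\{1\}$.

**Lemma 2.** *Let $0<p(1)<1$ and $0\le k_1C\le b(p)-b_1$. Then $\langle b(p),C\rangle\in\mathcal V_0(p)$. The approximating equilibria can be chosen so that, for every type, the expected discounted distance of $p_t$ from $p$ vanishes.*

*Proof.* By taking limits, we may assume that both inequalities on $C$ are strict. Let $p=p[\ell_0]$. Choose a smooth bijection $\psi$ of $(0,\infty)$ such that:

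- $\psi'>0$ and $\psi(\ell)\ge\ell$;
- $\psi$ is the identity outside a compact interval $K\subset(0,\infty)$;
- $w(\psi(\ell_0))=b(p)-k_1C$.

Put $V=w\circ\psi$ and $c=(w-V)/k_1$. Then $V'<0$, $c$ vanishes outside $K$, and $0\le c\le(b_n-b_1)/k_1<1$. We construct an equilibrium in which $V$ is type 1's value function.

At odds $\ell$, the public device declares the period *active* with probability $\alpha(\ell)$, where $\alpha=0$ outside $K$. In an inactive period all types rest. This is optimal because the outcome is then ignored.

In an active period types $2,\dots,n$ work, and type 1 rests with probability $d/\ell$. By (A.1), the next odds are $\ell'=\ell+d(\lambda-1)$. Choose $d=d(\ell)$ to solve

$$\delta\,\mathbb E[(1-\lambda)V(\ell')]=(1-\delta)k_1.\tag{A.2}$$

The left side equals $\delta\chi|V'(\ell)|d+O(d^2)$. For $\delta$ near one there is thus a solution

$$d=(1-\delta)\Big(\frac{k_1}{\chi|V'(\ell)|}+o(1)\Big),$$

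uniformly on $K$, and $d/\ell\in(0,1)$. Next put

$$\alpha(\ell)=\frac{(1-\delta)(w(\ell)-V(\ell))}{(1-\delta)k_1-\delta(\mathbb EV(\ell')-V(\ell))}.$$

Since $\mathbb EV(\ell')-V(\ell)=O(d^2)$, we have $\alpha=c\,(1+o(1))\in[0,1]$. Rearranging the definition gives

$$V(\ell)=(1-\delta)(w(\ell)-\alpha k_1)+\delta\big[\alpha\,\mathbb EV(\ell')+(1-\alpha)V(\ell)\big].$$

So $V$ is type 1's payoff from working exactly in the active periods. By (A.2), he is indifferent in each of them.

Let $R(\ell)$ be the expected discounted value of $w(\ell_t)$ under this strategy. Type $i$'s payoff from the strategy is

$$(1-k_i/k_1)R+(k_i/k_1)V .$$

By (A.2), he is willing to work provided $\mathbb E[(1-\lambda)R(\ell')]\ge0$. We now verify this.

Under this strategy $\ell_t$ is a martingale with steps $O(1-\delta)$. Hence its expected discounted distance from its starting point vanishes, uniformly in that point. The conditional mean of $w(\ell_{t+1})-w(\ell_t)$ is $(1-\delta)^2(H(\ell_t)+o(1))$, where

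$$H=\frac{c\,w''k_1^2}{2\chi V'^2}$$

is continuous with compact support. Using the identity $\sum_t(1-\delta)\delta^tw(\ell_t)=w(\ell_0)+\sum_t\delta^{t+1}(w(\ell_{t+1})-w(\ell_t))$, we obtain

$$R(\ell)=w(\ell)+(1-\delta)H(\ell)+o(1-\delta)$$

uniformly in $\ell$. Therefore $\mathbb E[(1-\lambda)R(\ell')]=\chi|w'(\ell)|d+o(1-\delta)>0$.

We have constructed a $0$-equilibrium whose payoffs converge to $\langle b(p),C\rangle$. Under type 1's own mixed strategy, the steps of $\ell_t$ are $O(1-\delta)$ with mean $O((1-\delta)^2)$. The claim about beliefs thus holds for him as well. ∎

**Lemma 3.** *Fix $p^F$ and a neighborhood of $\langle b_1,0\rangle$. For every large enough $\bar\ell$, this neighborhood contains a nonempty open set $B\subset L_0$ such that*

$$B\subset\mathcal V_0(p[\ell])\quad\text{for all }\ell\in[\bar\ell/(2\Lambda),\,2\Lambda\bar\ell].$$

*Proof.* In this proof we describe a line by the pair (intercept, payoff of type 1). By Lemma 2, $\mathcal V_0(p[\ell])$ contains $(w(\ell),b_1)$ and $(w(\ell),w(\ell))$. We show that it also contains $(w(0),b_1)$.

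Fix $N$ and $z_1\in(b_1,w(\Lambda^N\ell))$. For $N$ periods, let type 1 rest and the other types work. Then continue with a $0$-equilibrium that gives type 1 exactly

$$\delta^{-N}\Big(z_1+k_1S_N-\sum_{t<N}(1-\delta)\delta^tw(\ell_t)\Big)=z_1+o(1)$$

and has intercept $w(\ell_N)+o(1)$. A lottery between two equilibria from Lemma 2 achieves this.

Type 1 is indifferent throughout the first $N$ periods. The continuation payoff of type $i>1$ converges to $(1-k_i/k_1)w(\ell_N)+(k_i/k_1)z_1$, which is strictly decreasing in $\ell_N=\ell\prod_{t<N}\lambda(y_t)$. For $\delta$ near one he therefore strictly prefers to work at each of the finitely many outcome histories.

It follows that $(\mathbb Ew(\ell_N),z_1)\in\mathcal V_0(p[\ell])$. As $N\to\infty$, we have $z_1\to b_1$. Also $\ell_N\to0$ almost surely under work, because $\mathbb E\log\lambda<0$. This gives the point $(w(0),b_1)$.

Thus $\mathcal V_0(p[\ell])$ contains the triangle spanned by the three points. Take a small open interval of intercepts slightly above $w(\bar\ell/(2\Lambda))$, and payoffs for type 1 in $(b_1,b_1+\zeta)$. For small $\zeta>0$, this rectangle lies in the triangle for every $\ell$ in the stated range. It can be taken arbitrarily close to $(b_1,b_1)$ when $\bar\ell$ is large. ∎

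### A.3 Proofs: Sorting

Fix $q\ge1$, $p^Q$ and $p^F$. Call a vector $v$ *sustainable* if, for all small $\ell>0$, there is $v(\ell)\in\mathcal V_q(p[\ell])$ such that

$$v(\ell)=v-\ell\beta+o(\ell),\qquad\text{with }\beta\ge0\text{ on }F.$$

The sustainable vectors form a convex set. Let $\Psi(z,v,x)$ be the vector that equals $z$ on $Q$ and $(1-x)v+xz$ on $F$.

**Lemma 4.** *Let $v$ be sustainable, and let $z\in\mathcal V_q(p[\ell])$ for all $\ell\in[\ell_+/\Lambda,\Lambda\ell_+]$. Suppose $z>v$ on $Q$ and $z<v$ on $F$. Then $\Psi(z,v,x)\in\mathcal V_q(p[x\ell_+])$ for every $x\in(0,1)$.*

*Proof.* Take $0<\ell_-<\ell_+/\Lambda^2$. We will let $\ell_-\to0$ with $\ell_+$ fixed. Define

$$X(\ell)=\frac{\ell-\ell_-}{\ell_+-\ell_-},\qquad\tilde X(\ell)=\frac{1/\ell_--1/\ell}{1/\ell_--1/\ell_+},$$

both truncated to $[0,1]$. They satisfy

$$\tilde X=\frac{\ell_+}{\ell}X\ \ \text{for }\ell\le\ell_+,\qquad1-\tilde X=\frac{\ell_-}{\ell}(1-X)\ \ \text{for }\ell\ge\ell_-.\tag{A.3}$$

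*The phase.* Types in $F$ work and types in $Q$ rest, so the odds move from $\ell$ to $\ell\lambda$. At the start of each period the public device decides whether the phase continues.

- If $\ell\le\Lambda\ell_-$, it continues with probability $X(\ell)/\mathbb EX(\ell\lambda)$. Otherwise it ends in a *stay*.
- If $\ell\ge\ell_+/\Lambda$, it continues with probability $(1-X(\ell))/\mathbb E[1-X(\ell\lambda)]$. Otherwise it ends in an *exit*.
- At all other odds it continues.

A ratio with zero numerator is read as zero. The ratios are at most one by Jensen's inequality, since $X$ is convex below $\ell_+$ and $1-X$ is convex above $\ell_-$. By (NOISE), the duration $\tau$ of the phase has geometric tails, uniformly over strategies.

By construction, $X$ solves the recursion for the exit probability of a sender who always works. An expectation under rest is obtained by weighting with $\lambda$. Hence (A.3) shows that $\tilde X$ solves the recursion for a sender who always rests. So $X$ and $\tilde X$ are these two exit probabilities. The same change of measure gives

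$$\mathbb E[\ell_\tau\mathbf 1_{\rm stay}]=\ell(1-\tilde X(\ell))=\min(\ell,\ell_-)(1-X(\ell)).$$

*Continuation play.* Stays occur at odds in $[\ell_-/\Lambda,\Lambda\ell_-]$, and exits at odds in $[\ell_+/\Lambda,\Lambda\ell_+]$. Both intervals are compact. Given $\ell_-$, take the prior and $\delta$ close enough to their limits. We can then choose $q$-equilibria that pay $v-\ell_\tau\beta+o(\ell_-)$ after a stay and $z+o(\ell_-)$ after an exit. We can also make discounting and flow payoffs during the phase contribute only $o(\ell_-)$.

The values of following the prescribed strategies from odds $\ell$ are then

$$U_i(\ell)=v_i-\beta_i\ell_--(v_i-z_i-\beta_i\ell_-)X(\ell)+\beta_i(\ell_--\ell)^++o(\ell_-),\qquad i\in F,$$

$$U_i(\ell)=z_i-\big(z_i-v_i+O(\ell_-)\big)\big(1-\tilde X(\ell)\big)+o(\ell_-),\qquad i\in Q.$$

*Incentives.* The phase continues only at $\ell\in(\ell_-,\ell_+)$. At such odds, either all upward moves or all downward moves remain in $[\ell_-,\ell_+]$. Since $X$ and $\tilde X$ are nondecreasing, there is $c_0>0$, depending only on $f_0$ and $f_1$, such that

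$$\mathbb E[(\lambda-1)X(\ell\lambda)]\ge c_0\,\ell/\ell_+,\qquad\mathbb E[(\lambda-1)\tilde X(\ell\lambda)]\ge c_0\,\ell_-/\ell.$$

Both bounds are at least $c_0\ell_-/\ell_+$, so they dominate the $o(\ell_-)$ terms. For $i\in F$, the term $\beta_i(\ell_--\ell)^+$ is nonincreasing and only adds to the gain from work. For $i\in Q$, the $O(\ell_-)$ term is multiplied by $1-\tilde X(\ell\lambda)\le\Lambda\ell_-/\ell$, so it is dominated too.

Hence, for small $\ell_-$, types in $F$ strictly prefer to work and types in $Q$ strictly prefer to rest. We have a $q$-equilibrium. As $\ell_-\to0$, $X(x\ell_+)\to x$ and $\tilde X(x\ell_+)\to1$, which gives the stated payoff. ∎

### A.4 Proofs: Work Spells

Keep $q$, $p^Q$ and $p^F$ fixed, and put $m=w(0)=b(p^F)$. Suppose we are given $\bar\ell>0$, an open set $B\subset L_{q-1}$, a point $\bar z\in B$, and a number $C^*<1$ such that:

- **(B1)** $B\subset\mathcal V_{q-1}(p[\ell])$ for all $\ell\in[\bar\ell/(2\Lambda),2\Lambda\bar\ell]$;
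- **(B2)** on $\{q,\dots,n\}$, $\bar z$ agrees with a line whose intercept is below $m$;
- **(B3)** $\langle m,C^*\rangle>\bar z$ on $F$.

Call an effort $C$ *reachable* if some sustainable $v$ satisfies $v=\langle m,C\rangle$ on $F$ and $v<\bar z$ on $Q$.

**Lemma 5.** *Suppose $C'$ and $C''$ are reachable, where $0\le C'<C''<C^*$. Then $C^*$ is reachable. Moreover, $\mathcal V_q(p[\ell])$ has nonempty interior for every $\ell\in(0,\bar\ell)$.*

*Proof.* Let $u$ be a sustainable vector that makes $C'$ reachable. Shrink $B$ around $\bar z$ and choose $\gamma>0$ so that:

- $u\le\bar z-\gamma$ on $Q$, and $C''-C'\ge\gamma$;
- every $z\in B$ satisfies (B2), and $\langle m,C^*\rangle\ge z+\gamma$ on $F$.

Let $C\in[C'',C^*)$ be reachable through $v$. We will find $\eta_0>0$, *independent of $C$ and $v$*, such that $\eta+(1-\eta)C$ is reachable for every $\eta\in(0,\eta_0]$. Since $C^*<1$, finitely many such steps lead from $C''$ to $C^*$. Write $v^\mu=(1-\mu)v+\mu u$.

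**Step 1: interior points.** Suppose $z\in B$, $\mu,x\in(0,1)$, and $z>v^\mu$ on $Q$. We claim that

$$\Psi(z,v^\mu,x)\in\operatorname{int}\mathcal V_q(p[x\bar\ell]).\tag{A.4}$$

For $(z',\mu',x')$ near $(z,\mu,x)$, Lemma 4 with $\ell_+=x\bar\ell/x'$ shows that $\Psi(z',v^{\mu'},x')\in\mathcal V_q(p[x\bar\ell])$. It is enough to check that the derivative of this map is onto $L_q$.

Varying $z'$ in $L_{q-1}$ produces any change on $Q$. Varying $\mu'$ or $x'$ leaves $Q$ unchanged. On $F$, varying $\mu'$ adds a nonzero multiple of $(k_i)_{i\in F}$. Varying $x'$ adds a line with nonzero intercept, by (B2). These two directions span all lines on $F$. This proves (A.4). Taking $z=\bar z$ proves the last claim of the lemma.

**Step 2: the spell.** Choose constants $A$ and $A'$ with

$$A\gamma\ge2k_1,\qquad Ak_n\gamma\ge8k_1,\qquad A'\gamma\ge2(A+2)k_1 .$$

Take small initial odds $\ell_0\in(0,\bar\ell/4)$ and a number $\mu_0\in(0,1/4)$. Let $\mu(S)=\mu_0+A|S|$. Let $x(S)$ be a smooth, positive, nonincreasing function with

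$$x(S)=\ell_0/\bar\ell-A'S\quad\text{for }S\le0.$$

The spell lasts $T$ periods, where $\delta^T\to1-\eta$. Types in $F$ work throughout. Types in $Q$ rest in period $t$ with probability

$$s_t=-\frac{(1-\delta)\delta^t\,\bar\ell\,x'(S_t)}{\chi\,\ell_t}.$$

By (A.1),

$$\ell_{t+1}-\ell_t=\bar\ell\,x'(S_t)(S_{t+1}-S_t).\tag{A.5}$$

The squared increments of the score sum to $O(1-\delta)$. Taylor's formula therefore gives $\ell_t=\bar\ell x(S_t)+o(1)$, uniformly over all histories. In particular, for $\delta$ near one the odds stay bounded away from zero and $s_t\in[0,1]$.

Define

$$D=\sum_{t<T}(1-\delta)\delta^t\big(w(\ell_t)-w(\ell_0)\big),\qquad Z_i=\bar z_i+\delta^{-T}(k_iS_T-D).$$

Note that $Z-\bar z$ is a line, so $Z\in L_{q-1}$. After the spell, play a $q$-equilibrium whose payoff is exactly

$$\Psi\big(Z,\,v^{\mu(S_T)},\,x(S_T)\big).\tag{A.6}$$

**Step 3: this continuation exists.** Along every history,

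$$|S_t|\le(1-\delta^T)\max|g|,\qquad|D|\le(1-\delta^T)(b_n-b_1).$$

Choose $\eta_0$ so small that, for $\eta\le\eta_0$ and $\delta$ near one, these bounds imply that $\delta^T\ge1/2$, that $\max(A,A')|S_t|\le1/4$, and that $Z$ lies in a fixed compact subset of $B$. This choice does not depend on $C$, $v$, $\ell_0$ or $\mu_0$. It ensures that $\mu$ and $x$ stay in $(0,1/2)$.

Since $D\le w(0)-w(\ell_0)$, for $i\in Q$ we have

$$Z_i-\bar z_i\ge-2k_1|S_T|-2\big(w(0)-w(\ell_0)\big),$$

$$\bar z_i-v_i^{\mu(S_T)}\ge A\gamma|S_T|+\tfrac12(\bar z_i-v_i).$$

For all small $\ell_0$, therefore, $Z$ exceeds $v^{\mu(S_T)}$ on $Q$ by a fixed positive margin. By (A.4), the pairs formed by the belief $p[\bar\ell x(S_T)]$ and the payoff (A.6) lie in a fixed compact subset of the open set in Lemma 1. The actual belief differs from $p[\bar\ell x(S_T)]$ by $o(1)$. Lemma 1 supplies the continuation equilibrium after every history.

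**Step 4: incentives.** The realized payoff of type $i\in Q$ is

$$(1-\delta^T)w(\ell_0)+\delta^T\bar z_i+k_i\Big(S_T-\sum_{t<T}(1-\delta)\delta^ta_t\Big).$$

He is indifferent in every period of the spell.

Now let $i\in F$. Apart from a constant and his effort costs, his realized payoff is

$$\Pi=(1-x)D+xk_iS_T+\delta^T\big[(1-x)v_i^\mu+x\bar z_i\big],$$

where $x$ and $\mu$ are evaluated at $S_T$. Fix all outcomes other than $y_t$. Treat $\sigma=S_{t+1}-S_t$ as a continuous variable that ranges between its extreme values. For $t'>t$, (A.5) and Taylor's formula give

$$\frac{\partial\ell_{t'}}{\partial\sigma}=\bar\ell\Big[x'(S_t)+\sum_{t<t''<t'}x''(S_{t''})(S_{t''+1}-S_{t''})\Big]=\bar\ell x'(S_{t'})+o(1).$$

Since $w'<0$ and $x'\le0$, it follows that $\partial D/\partial\sigma\ge-o(1)$. Whenever $S_T\neq0$,

$$\frac{\partial\Pi}{\partial\sigma}=(1-x)\frac{\partial D}{\partial\sigma}+xk_i-\delta^Tx'\,(v_i^\mu-Z_i)+\delta^T(1-x)\,\mu'\,k_i(C-C').$$

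Here $v_i^\mu-Z_i\ge\gamma$ and $\gamma\le C-C'\le1$. So:

- if $S_T>0$, the derivative is at least $Ak_n\gamma/4-o(1)$;
- if $S_T<0$, it is at least $A'\gamma/2-Ak_1-o(1)$.

In both cases it is at least $2k_1-o(1)>k_i$. Hence $\Pi-k_i\sigma$ is increasing in $\sigma$, and so decreasing in $\lambda(y_t)$. Working in period $t$ thus raises the expectation of $\Pi$ by at least $k_i(1-\delta)\delta^t$, which covers its cost. We have a $q$-equilibrium.

**Step 5: payoffs.** Working throughout the spell is optimal for every type. Under that strategy the score is a martingale with variance $O(1-\delta)$, so $\max_t|S_t|$ and $D$ vanish in probability. Let $\delta\to1$ and then $\mu_0\to0$. For every small $\ell_0$ we obtain

$$\eta\,\langle w(\ell_0),1\rangle+(1-\eta)\,\Psi(\bar z,v,\ell_0/\bar\ell)\in\mathcal V_q(p[\ell_0]).$$

This vector is differentiable at $\ell_0=0$, and its derivative is negative on $F$. Its value at $\ell_0=0$ is therefore sustainable. On $F$ that value equals $\langle m,\eta+(1-\eta)C\rangle$. On $Q$ it equals $\eta(m-k_i)+(1-\eta)\bar z_i$, which is below $\bar z_i$ because $m-k_i<b_1\le\bar z_i$. So $\eta+(1-\eta)C$ is reachable. ∎

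### A.5 Proofs: Finite Types

*Proof of Theorem 1.* We prove the following statement by induction on $q\in\{0,\dots,n-1\}$.

> **P($q$).** Let $p(i)>0$ for all $i\le q$, and let $p(\{q+1,\dots,n\})>0$. If $q=0$, require $0<p(1)<1$. Take a static equilibrium for $p$ with top cell $\{q+1,\dots,n\}$. As $(p',\delta)\to(p,1)$, there are $q$-equilibria whose payoffs converge to the static payoffs. For each type in the support of $p$, their beliefs converge in the sense of Theorem 1. If $q\ge1$, then in addition $\mathcal V_q(p)$ has nonempty interior.

Convergence of payoffs and beliefs implies convergence of efforts, so these statements prove the theorem. P(0) is Lemma 2.

Let $q\ge1$. By taking limits, we may assume that all inequalities in (1) are strict. Write $(m,C^*)=(m_J,e_J)$ and

$$W_i=\max_{1\le j<J}(m_j-k_ie_j).$$

Then $\langle m,C^*\rangle<W$ on $Q$, and $\langle m,C^*\rangle>W$ on $F$.

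**Step 1: the exit.** We claim that for any tolerance and all large $\bar\ell$ there are $B$ and $\bar z\in B$ that satisfy (B1), with $\bar z$ within that tolerance of $W$ and $\bar z>W$ on $Q$. For a small tolerance, (B2) and (B3) then hold as well, since $m_{J-1}<m$.

If $q=1$, then $W=\langle b_1,0\rangle$ and the claim follows from Lemma 3. Here $\bar z_1>b_1$ because $B$ is open.

Let $q\ge2$. Then $W$ is the payoff of a static equilibrium for $p^Q$, once the zero-probability types in $F$ are added to cell $J-1$. Lower each positive effort in this equilibrium by the same small amount. The result is another static equilibrium, with payoff $W^+$. We have $W^+>W$ on $Q$, except that $W_1^+=W_1=b_1$ when $I_1=\{1\}$.

By the induction hypothesis, $W^+\in\mathcal V_{q-1}(p^Q)$, and this set has an interior point $z^\circ$. Necessarily $z_1^\circ>b_1$. For small $\rho>0$, the point

$$\bar z=(1-\rho)W^++\rho z^\circ$$

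is interior and exceeds $W$ on $Q$. Since $p[\ell]\to p^Q$ as $\ell\to\infty$, Lemma 1 provides $B$.

**Step 2: two reachable efforts.** Define $\hat C$ by $m-k_q\hat C=W_q$. Then $e_{J-1}<\hat C<C^*$, and single crossing gives $\langle m,\hat C\rangle\le W<\bar z$ on $Q$. For any $C$ slightly below $\hat C$, the line $h=\langle m,C\rangle$ thus satisfies

$$h<\bar z\text{ on }Q,\qquad h_q>W_q.$$

We show that every such $C$ is reachable.

Let $\Gamma$ be the piecewise linear function through the points $(m_j,e_j)$, $0\le j<J$. For $1\le q'\le q$, delete the types above $q'$. Let $m(q')$ be the value of $b$ at the conditional belief on the highest remaining cell, and give that cell the effort $\Gamma(m(q'))$. The slopes in (1) are unchanged, so this is a static equilibrium for $p(\cdot\mid\{1,\dots,q'\})$. The best of its options gives type $i$ the payoff

$$W_i^{q'}=\max\{m'-k_i\Gamma(m'):\ b_1\le m'\le m(q')\}.$$

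Put $W^0=\langle b_1,0\rangle$. By (MON), $m(q')$ increases with $q'$. Hence $W^0\le W^1\le\dots\le W^q=W$.

Let $q'\ge0$ be the smallest index with $h_{q'+1}>W^{q'}_{q'+1}$. Since $h_q>W_q$, we have $q'<q$. If $q'\ge1$, minimality gives $h_{q'}\le W_{q'}^{q'-1}\le W_{q'}^{q'}$.

At the belief $p[\ell]$, add the cell $\{q'+1,\dots,n\}$ with effort $C$ to the truncated equilibrium. Its reputation value is at most $m$, and it has the form $m-\beta\ell+o(\ell)$ with $\beta\ge0$. For small $\ell$, type $q'+1$ strictly prefers the new option, while type $q'$ does not. We therefore have a static equilibrium for $p[\ell]$. If $q'=0$, it is pooling at effort $C$, which is an equilibrium because $h_1>b_1$.

By P($q'$), its payoff lies in $\mathcal V_q(p[\ell])$. The limit of this payoff as $\ell\to0$ is thus sustainable. The limit equals $W^{q'}$ on $\{1,\dots,q'\}$ and $h$ elsewhere, so it is below $\bar z$ on $Q$. Hence $C$ is reachable.

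**Step 3: payoffs.** Let $p=p[\ell]$ and take $\bar\ell>\ell$. By Lemma 5, $\mathcal V_q(p)$ has nonempty interior, and $C^*$ is reachable through some $v$. Lemma 4 with $\ell_+=\bar\ell$ gives

$$\Psi(\bar z,v,\ell/\bar\ell)\in\mathcal V_q(p).$$

As $\bar\ell\to\infty$ and $\bar z\to W$, this vector tends to $W$ on $Q$ and to $\langle m,C^*\rangle$ on $F$. That is the static payoff.

**Step 4: beliefs.** The equilibria of Step 3 begin with a sorting phase, which takes a vanishing share of discounted time. With probability close to one, types in $F$ stay and types in $Q$ exit.

After a stay, the types in $F$ share a strategy, so their conditional distribution never changes. Under that strategy the odds are a nonnegative martingale that starts at or below $\Lambda\ell_-$. By the maximal inequality, with probability close to one the belief remains near $p^F$ forever.

After an exit with $q=1$, the same argument applies to the reciprocal odds under type 1's strategy.

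After an exit with $q\ge2$, choose the continuation to be a public lottery. With probability $1-\rho$, play an equilibrium that approximates the static equilibrium with payoff $W^+$, as supplied by the induction hypothesis. With probability $\rho$, play an equilibrium with payoff near $z^\circ$, chosen so that the lottery pays exactly $\bar z$. Lemma 1 permits this when $\bar\ell$ is large and $\delta$ is near one. In the first branch, beliefs approximate the posteriors of cells $I_1,\dots,I_{J-1}$.

Take the limits in this order: $(p',\delta)\to(p,1)$, then $\ell_-\to0$, then $\bar\ell\to\infty$, and finally $\bar z\to W$ with $\rho\to0$. This proves P($q$). ∎

### A.6 Proofs: Labor Market Signaling

*Proof of Theorem 2.* **Statement 1.** (IC) holds because each type can adopt any other type's strategy. (IR) holds because type 1 can rest forever and wages are at least $\theta_1$.

Given the public history in period $t$, the conditional expectation of $(b(p_t)-\theta_i)\mathbf 1\{i\le j\}$ equals minus the covariance of $\theta_i$ and $\mathbf 1\{i\le j\}$ under $p_t$. It is therefore nonnegative, and it is zero for $j=n$. Averaging over histories and periods gives (BP).

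**Statement 2.** The set $\mathcal X$ is convex and contains every static equilibrium allocation. Conversely, take $(R,C)\in\mathcal X$. By (IC), both $R$ and $C$ are nondecreasing in the type. Moreover, (IC) and (IR) provide slopes $\kappa_1\in[0,1/k_1]$ and $\kappa_i\in[1/k_{i-1},1/k_i]$ such that

$$C_1=\kappa_1(R_1-\theta_1),\qquad C_i-C_{i-1}=\kappa_i(R_i-R_{i-1}).\tag{A.7}$$

The nondecreasing vectors that satisfy (BP) form a polytope. It is cut out of a hyperplane by $n-1$ pairs of inequalities: for each $j<n$, the inequality $R_j\le R_{j+1}$ and inequality $j$ of (BP). If the second one binds, then $R_j\le\theta_j<\theta_{j+1}\le R_{j+1}$, so the first does not.

At a vertex at least $n-1$ inequalities bind, so exactly one from each pair does. A vertex is therefore constant on the intervals of some partition, and on each interval it equals mean productivity.

Write $R$ as a convex combination of vertices. Attach efforts to each vertex by (A.7), with the same slopes. The result satisfies (1), so it is a static equilibrium allocation. Since (A.7) is affine in $R$, the same convex combination of these allocations equals $(R,C)$.

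**Statement 3.** By Statement 2 and Theorem 1, each of the finitely many vertices of $\mathcal X$ is approximated by equilibrium allocations for all $\delta$ near one. The set of equilibrium allocations is convex by public randomization, and it lies in $\mathcal X$ by Statement 1. ∎

*Proof of Proposition 1.* Suppose that such a sequence exists. Let $V_i$ be type $i$'s payoff, and let $e=(\theta_2-\theta_1)/k_1$ be type 2's Riley effort. Then $V_1\to\theta_1$ and $V_2\to\theta_2-k_2e$. The discounted mean squared error $\sum_i\pi(i)\theta_i(\theta_i-R_i)$ vanishes. So, under type 3's strategy, the expected discounted distance of the wage from $\theta_3$ vanishes too.

Along type 3's play, let $\tau\le\infty$ be the first period in which he takes an action that type 1 takes with probability zero at that history. Consider two strategies.

The first imitates type 3 before $\tau$ and follows type 1's equilibrium strategy from $\tau$ on. It uses only actions that type 1 takes with positive probability, so it is optimal for type 1. If its discounted effort is $C^\dagger$, then type 2 earns $V_1+(k_1-k_2)C^\dagger$ from it. Therefore

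$$C^\dagger\le\frac{V_2-V_1}{k_1-k_2}=e+o(1).$$

The second strategy imitates type 3 through period $\tau$ and rests afterwards. Its discounted effort $C^\ddagger$ is at most $C^\dagger+(1-\delta)$, and at most $\mathbb E_3[1-\delta^{\tau+1}]$. After period $\tau$, type 1 has been ruled out, so NDOC keeps the wage at or above $\theta_2$. The discounted wage from this strategy is thus at least

$$\theta_2+(\theta_3-\theta_2)\,\mathbb E_3[1-\delta^{\tau+1}]-o(1)\ \ge\ \theta_2+(\theta_3-\theta_2)C^\ddagger-o(1).$$

Type 2 can use the second strategy. Since $k_2>\theta_3-\theta_2$ and $C^\ddagger\le e+o(1)$,

$$V_2\ \ge\ \theta_2-\big(k_2-(\theta_3-\theta_2)\big)C^\ddagger-o(1)\ \ge\ \theta_2-k_2e+(\theta_3-\theta_2)e-o(1).$$

This contradicts $V_2\to\theta_2-k_2e$. ∎
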